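# The integral cohomology of $E_8/T$ from one Weierstrass equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relations of $H^*(E_8/T;\mathbb Z)$ are the fifteen coefficients of a single identity, which says that an explicit Weierstrass polynomial equals $Y^2-X^3-Z^5$. The proof is short and elementary. We then deduce Nakagawa's presentation, with his generators and all his coefficients.

## 1. Introduction

Write $H=H^*(E_8/T;\mathbb Z)$, graded by half the cohomological degree. As in [N1],
$$S=H^*(BT;\mathbb Z)=\mathbb Z[t_1,\dots,t_8,t]/(c_1-3t),$$
where $c_i$ is the $i$-th elementary symmetric polynomial in $t_1,\dots,t_8$. This is the polynomial ring on the $E_8$ lattice. The Weyl group $W$ is generated by the permutations of the $t_i$ and by the reflection in $\alpha=t_1+t_2+t_3-t$. This reflection subtracts $\alpha$ from $t_1,t_2,t_3,t$ and fixes $t_4,\dots,t_8$.

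### Statements

Define
$$\begin{gathered}
b_2=c_2-3t^2,\quad b_3=c_3-t^3-2tb_2,\quad b_4=c_4-t^2b_2-2tb_3,\\
b_5=c_5-t^2b_3-tb_4,\quad b_6=c_6-tb_5,\quad b_7=c_7,\quad b_8=c_8 .
\end{gathered}$$
Take variables $x,y,z$ of degrees $10,15,6$. Put $n=tz+b_7$ and
$$(q_0,\dots,q_4)=\bigl(z,\ b_2z-b_8,\ b_4z-b_2b_8,\ z^2+b_6z-b_4b_8,\ -b_8(z+b_6)\bigr).$$
Let $E=y^2+hy-f$, where
$$\begin{aligned}
h={}&b_5x+b_3q_3+nq_1,\\
f={}&(x+q_2)(x^2-b_3nx-4q_0q_4-b_3^2q_4-n^2q_0)+q_1q_3(x-b_3n)\\
&+q_0q_3(q_3+b_5n)+q_1q_4(q_1+b_3b_5)-b_5^2q_0q_4 .
\end{aligned}$$
These formulas come from a $3\times3$ determinant, (3) below. The polynomial $E$ is homogeneous of degree 30, and it becomes $y^2-x^3-z^5$ when $t$ and all $t_i$ vanish.

Let $\Gamma=\{3,4,5,6,9,10,15\}$ and $\mathcal A=S[g_d:d\in\Gamma]$, with $\deg g_d=d$. Put
$$Z=z+g_6,\qquad X=x+g_4z+g_{10},\qquad Y=y+g_5x+g_3z^2+g_9z+g_{15}.\tag{1}$$
There are fifteen monomials in $x,y,z$ of degree less than 30. There is one, $m_d$, of degree $30-d$ for each $d\in\Delta=\Gamma\cup\{2,8,12,14,18,20,24,30\}$. Define $R_d\in\mathcal A$ by
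$$E-(Y^2-X^3-Z^5)=\sum_{d\in\Delta}R_d\,m_d(x,y,z).\tag{2}$$

**Theorem A.** *As graded $S$-algebras, $H\cong\mathcal A/(R_d:d\in\Delta)$.*

**Theorem B** (Nakagawa [N1]). *$H\cong S[\gamma_d:d\in\Gamma]/(\rho_d:d\in\Delta)$, where $\deg\gamma_d=d$, $u=t_8$, and*
$$\begin{aligned}
\rho_2&=c_2-4t^2,\qquad \rho_3=c_3-2\gamma_3,\qquad \rho_4=c_4+2t^4-3\gamma_4,\\
\rho_5&=c_5-3t\gamma_4+2t^2\gamma_3-2\gamma_5,\\
\rho_6&=c_6-2\gamma_3^2-t\gamma_5+t^2\gamma_4-2t^6-5\gamma_6,\\
\rho_9&=2c_6\gamma_3+tc_8+t^2c_7-3t^3c_6-2\gamma_9,\\
\rho_{10}&=\gamma_5^2-2c_7\gamma_3-t^2c_8+3t^3c_7-3\gamma_{10},\\
\rho_{15}&=(c_8-t^2c_6+2t^3\gamma_5+3t^4\gamma_4-t^8)(c_7-3tc_6)-2(\gamma_3^2+c_6)(\gamma_9-c_6\gamma_3)-2\gamma_{15},\\
\rho_{20}&=9u^{20}+45u^{14}v+12u^{10}w+60u^8v^2+30u^4vw+10u^2v^3+3w^2,\\
\rho_{24}&=11u^{24}+60u^{18}v+21u^{14}w+105u^{12}v^2+60u^8vw+60u^6v^3+9u^4w^2+30u^2v^2w+5v^4,\\
\rho_{30}&=-9\hat x^2-12u^9v\hat x-6u^5w\hat x+9u^{14}vw-10u^{12}v^3-3u^{10}w^2+30u^8v^2w\\
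&\qquad-35u^6v^4+6u^4vw^2-10u^2v^3w-4v^5-2w^3 .
\end{aligned}$$
*The remaining polynomials $\rho_8,\rho_{12},\rho_{14},\rho_{18},v,w,\hat x$ are reproduced in §6. Our $\hat x$ is the $x$ of [N1].*

### Previous results

Nakagawa proved Theorem B by Toda's method [To], whose input is $H^*(E_8;\mathbb F_p)$, with its Steenrod operations, for all $p$. His proof also rests on the companion paper [N2]. That paper expands power sums of the 240 roots up to degree 30 and computes $H^*(E_8/T^1E_7;\mathbb Z)$. Duan and Zhao [DZ] obtained another explicit presentation by Schubert calculus on a computer.

Shepherd-Barron [SB] proved that in types $ADE$ the Weyl group acts on an enlarged polynomial ring over $\mathbb Z$ whose coinvariant ring is $H^*(G/T;\mathbb Z)$. His argument uses Artin's simultaneous resolution and his own proof of the Burns–Rapoport conjecture in all characteristics. As he notes, it gives no formulas for the action or for the invariants.

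### What is new

The new contributions are the closed formula of Theorem A, its proof (§§2–4), and the derivation of Theorem B from it (§§5–6). The proof does not use the cohomology of the group $E_8$, Steenrod operations, Schubert structure constants, deformation theory, or any result of the papers just cited. Its key step is that $Y^2=X^3+Z^5$ has no solution in polynomials $X(Z),Y(Z)$ of degrees 2 and 3, over any field.

The only lengthy arithmetic is in §6. It matches our relations with the long polynomials printed in [N1], and it was done by hand. Theorem A does not depend on it.

The idea of enlarging the polynomial ring and applying divided differences is Shepherd-Barron's. Constructing $E_8$-invariants from points on a cuspidal cubic is classical in characteristic zero [Ty, KM]. Polynomial sections of the shape used in Lemma 1 appear in Shioda's work [Sh].

### Standard facts used

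**(F1)** $H$ is free abelian of rank $|W|=2\cdot8\cdot12\cdot14\cdot18\cdot20\cdot24\cdot30$. The ring $H_{\mathbb Q}$ is the quotient of $S_{\mathbb Q}$ by the ideal generated by the $W$-invariants of positive degree [Bo, BGG].

**(F2)** For a root $\beta$ let $\partial_\beta=(1-s_\beta)/\beta$. For $\sigma\in W$ let $\partial_\sigma$ be the composite along a reduced word. If $P\in S_{\mathbb Q}$ has degree equal to the length of $\sigma$, then $\pm\partial_\sigma P$ is the value of $P$ on the corresponding Schubert cycle. These cycles form a basis of integral homology. The longest element $\sigma_0$ has length 120, and $\partial_{\sigma_0}=(\prod_{\beta>0}\beta)^{-1}\sum_\sigma\operatorname{sgn}(\sigma)\sigma$. See [BGG, De].

**(F3)** If a quartic $Q$ over a field of characteristic zero has distinct roots, the Jacobian of $y^2=Q$ is given by the resolvent cubic of $Q$ [We, CFS].

**(F4)** In a positively graded polynomial ring in $r$ variables over a field, $r$ homogeneous elements whose only common geometric zero is the origin form a regular sequence in any order. Every nonzero ideal of the quotient contains its top graded piece, which is one-dimensional.

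## 2. A pencil of cubics

Let $\mathcal C$ be the cuspidal cubic $\eta=s^3+ts^2$ in the $(s,\eta)$-plane. Let $\mathcal C_z$ be the cubic $F_1+F_2+F_3=0$, where
$$F_1=b_8s-z\eta,\qquad F_2=b_3\eta^2+b_5\eta s+ns^2,\qquad F_3=\eta^3+b_2\eta^2s+b_4\eta s^2+(b_6+z)s^3 .$$
The $b_i$ were chosen so that $F_1+F_2+F_3$ restricts to $s\prod(s+t_i)$ on $\mathcal C$. Thus the $\mathcal C_z$ form a pencil with $\mathcal C_\infty=\mathcal C$. Its base points are the points $P_1,\dots,P_9$ of $\mathcal C$ with $s=-t_1,\dots,-t_8,0$.

Projection from the origin makes $\mathcal C_z$ a double cover of the line, with discriminant $Q=F_2^2-4F_1F_3$. We have $-F_1F_3=\sum q_i\eta^{4-i}s^i$. The symmetric matrices that represent $Q$ as a quadratic form in $(\eta^2,\eta s,s^2)$ are therefore
$$M(x)=\begin{pmatrix}b_3\\b_5\\n\end{pmatrix}\begin{pmatrix}b_3&b_5&n\end{pmatrix}+2\begin{pmatrix}2q_0&q_1&-x\\q_1&2(q_2+x)&q_3\\-x&q_3&2q_4\end{pmatrix}.$$
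Their determinant is the resolvent cubic of $Q$. Expanding it gives
$$\det M(x)=-4(h^2+4f).\tag{3}$$
So $E=0$ is the usual integral Weierstrass model of the Jacobian, as in [CFS].

**Lemma 1.** *Let $u=t_i$, $\theta=u(u-t)$ and $k'=c_8/u\in S$. Put*
$$x(\zeta)=\zeta^2+\bigl(b_5-ub_4+\theta(b_3-ub_2-u\theta)\bigr)\zeta+k'(b_3-u\theta).$$
*There is a monic cubic $y(\zeta)\in S[\zeta]$ with $E(x(\zeta),y(\zeta),u\zeta)=0$. It is homogeneous if $\deg\zeta=5$.*

*Proof.* Let $m=-s/u$. The binary cubic $F_3+mF_2+m^2F_1$ vanishes at $P_i=(-u,-u\theta)$, where $m=1$. So it equals $(\eta-\theta s)U_2$, and division gives $U_2=\eta^2+\dots+\kappa s^2$ with
$$\kappa=\theta^2+\theta(b_2-b_3/u)+b_4-b_5/u-z/u^2 .$$
Put $U_0=F_2+2mF_1$ and $U_1=(\eta-\theta s)F_1$. Then $Q=U_0^2-4U_1U_2$.

Regard the $U_j$ as linear forms in $(\eta^2,\eta s,s^2)$. The matrix of $U_0^2-4U_1U_2$ is then some $M(x)$. Its corner entry gives $x=b_3k'-z\kappa-b_8\theta$, which is $x(\zeta)$ when $z=u\zeta$. Its determinant is $-4\det(U_0,U_1,U_2)^2$.

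By (3), the equation $y^2+hy=f$ has the roots $\frac12\bigl(-h\pm\det(U_0,U_1,U_2)\bigr)$. They lie in $S[\zeta]$, because this ring is integrally closed, and they are homogeneous of degree 15. Setting $t$ and all $t_j$ to zero turns the equation into $y^2=\zeta^6$. Hence one of the roots is a monic cubic. ∎

Now expand (2) in the coordinates (1):
$$E=Y^2-X^3-Z^5+\sum_{d\in\Delta}a_d\,m_d(X,Y,Z).\tag{4}$$
We have $a_d\equiv R_d$ modulo the $R_e$ with $e<d$, so the two families generate the same ideal. For $d\in\Gamma$, the element $a_d$ is $-2g_d$, $3g_d$ or $5g_d$ plus a polynomial over $S$ in the earlier $g_e$. Hence
$$\mathcal A_{\mathbb Q}=S_{\mathbb Q}[a_d:d\in\Gamma]$$
is a polynomial ring over $S_{\mathbb Q}$ on these seven elements. Extend the action of $W$ to $\mathcal A_{\mathbb Q}$ by fixing them. Let $\pi:\mathcal A_{\mathbb Q}\to S_{\mathbb Q}$ be the $W$-equivariant retraction that kills them.

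**Lemma 2.** *All fifteen $a_d$ are $W$-invariant.*

*Proof.* The substitutions of shape (1) form a group. Over a $\mathbb Q$-algebra, exactly one of them removes the monomials $m_d$, $d\in\Gamma$, from a polynomial of shape (4). For $E$, the remaining coefficients of this *normal form* are $I_d=\pi(a_d)$, $d\notin\Gamma$. Computing the same normal form from the right side of (4) shows that $I_d-a_d$ is a rational polynomial in the $a_e$ with $e<d$. By induction it suffices to show that the $I_d$ are invariant.

They are symmetric in the $t_i$. The coefficient of $xz^3$ gives $I_2=4t^2-c_2=\frac12(\sum t_i^2-t^2)$, which is invariant under $s_\alpha$. For the others, give $(t_i,t)$ general complex values, and mark the reflected values by a tilde.

Write the normal form as $Y^2=X^3+e_3(Z)X+e_5(Z)$. Here $\deg e_3\le3$, and $e_5$ is a monic quintic with no $Z^4$ term. The discriminant has degree 10, so it is nonzero. By (F3), this curve is the Jacobian of $\mathcal C_z$ over $\mathbb C(z)$.

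Apply the quadratic Cremona transformation centred at $P_1,P_2,P_3$. Conics restrict on $\mathcal C$ to the span of $1,s,\dots,s^4,s^6+2ts^5$. Those through the three points therefore restrict to
$$(s+t_1)(s+t_2)(s+t_3)\cdot\langle 1,\ s,\ s^3+\tilde ts^2\rangle,\qquad \tilde t=2t-t_1-t_2-t_3=t-\alpha .$$
So the transformation maps $\mathcal C$ to $\tilde{\mathcal C}$ and preserves the parameter $s$. In particular $P_j\mapsto\tilde P_j$ for $j\ge4$. The line $P_2P_3$ meets $\mathcal C$ again at $s=-(t-t_2-t_3)=-\tilde t_1$, so it is contracted to $\tilde P_1$. The other two lines are likewise contracted to $\tilde P_2,\tilde P_3$.

Each of the two pencils consists of all cubics through its nine base points, since a cubic restricts to a polynomial of degree at most 9 in $s$. The transformation therefore carries one pencil to the other and matches their members at infinity.

The Jacobians are thus isomorphic. So for some $a\in\mathbb C^\times$, $b\in\mathbb C$ and $\lambda\in\mathbb C(Z)^\times$,
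$$\tilde e_3(aZ+b)=\lambda^4e_3(Z),\qquad \tilde e_5(aZ+b)=\lambda^6e_5(Z).$$
A quotient of two quintics has no zero or pole of order at least 6, so $\lambda$ is constant. The two top coefficients give $a^5=\lambda^6$ and $b=0$. With $\mu=a/\lambda$ we get $a=\mu^6$ and $\lambda=\mu^5$, and hence $\tilde I_d=\mu^dI_d$. The case $d=2$ gives $\mu^2=1$. Every $d\in\Delta\setminus\Gamma$ is even, so $\tilde I_d=I_d$. ∎

## 3. The relations vanish only at the origin

**Lemma 3.** *Over any algebraically closed field, the only common zero of the $R_d$ is $t_i=t=g_d=0$.*

*Proof.* At a common zero, $E=Y^2-X^3-Z^5$.

Suppose that some $u=t_i$ is nonzero. Then $Z=u\zeta+g_6$ is a coordinate on the $\zeta$-line. Lemma 1 gives polynomials $X(Z),Y(Z)$ of degrees exactly 2 and 3 with $Y^2=X^3+Z^5$. Applying $Z\frac{d}{dZ}-5$ gives
$$Y\,(2ZY'-5Y)=X^2\,(3ZX'-5X).$$
Since $6-5=1$, the factor $2ZY'-5Y$ has degree exactly 3 in every characteristic. It is therefore not divisible by $X^2$. So $X$ and $Y$ have a common root, which must be $Z=0$. The equation $Y^2=X^3+Z^5$ now gives successively $Z^2\mid Y$, then $Z^2\mid X$, then $Z^3\mid Y$, and finally $Z^6\mid Z^5$. This is absurd.

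Thus all $t_i$ vanish. Then $3t=c_1=0$ and $4t^2=R_2=0$, so $t=0$. Hence
$$y^2-x^3-z^5=Y^2-X^3-Z^5 .$$
In every characteristic the origin is the only singular point of $y^2=x^3+z^5$. So (1) fixes the origin, that is, $g_6=g_{10}=g_{15}=0$. The coefficients of $x^2,z^2,z^4,z^3$ then give in turn $g_5=g_9=g_3=g_4=0$. ∎

The ring $\mathcal A$ is a polynomial ring in 15 variables. By (F4), the $R_d$ form a regular sequence over every field. The quotient by any subset of them therefore has the same Hilbert series over every field, and so
$$\text{the quotient of }\mathcal A\text{ by any subset of the }R_d\text{ is torsion-free.}\tag{5}$$
The full quotient $\mathcal R=\mathcal A/(R_d:d\in\Delta)$ has Hilbert series $\prod_{d\in\Delta\setminus\Gamma}\frac{1-q^d}{1-q}$. So it is free of rank $|W|$, with top degree 120. By graded Nakayama, $\mathcal A$ is generated as a module over $\mathcal B=\mathbb Z[a_d:d\in\Delta]$ by finitely many homogeneous elements of degree at most 120.

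## 4. Proof of Theorem A

By Lemma 2 and (F1), $\pi$ induces a homomorphism of graded $S$-algebras $\psi:\mathcal R\to H_{\mathbb Q}$. We show that it is an isomorphism onto $H$.

**Step 1: $\psi(\mathcal R)\subset H$.** The ring $\mathcal A$ is integrally closed and finite over $\mathcal B$, so it is the integral closure of $\mathcal B$ in $\mathcal A_{\mathbb Q}$. Since $W$ fixes $\mathcal B$ pointwise, it preserves $\mathcal A$.

For $P\in\mathcal A$ and a root $\beta$, the element $P-s_\beta P\in\mathcal A$ is divisible by $\beta$ in $\mathcal A_{\mathbb Q}=S_{\mathbb Q}[a_d:d\in\Gamma]$. The linear form $\beta$ is primitive, so Gauss's lemma gives $\partial_\beta P\in\mathcal A$. If $\deg P$ equals the length of $\sigma$, it follows that $\partial_\sigma\pi(P)=\pi(\partial_\sigma P)=\partial_\sigma P\in\mathbb Z$. By (F2), $\psi(P)\in H$.

**Step 2: $W$ acts faithfully on $\mathcal A/\ell$ for every prime $\ell$.** Suppose that $\sigma$ acts trivially. For each root $\beta$, the vector $\sigma\beta-\beta$ is divisible by $\ell$ in the $E_8$ lattice. Its squared length is thus either 0 or at least $2\ell^2$. It is also at most 8, with equality only if $\sigma\beta=-\beta$.

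Hence $\sigma=1$ if $\ell$ is odd. If $\ell=2$, then $\sigma\beta=\pm\beta$ for all $\beta$. The signs agree on non-orthogonal roots, so $\sigma=\pm1$.

The coefficient of $yz^2$ gives the invariant $a_3=b_3+tb_2-2g_3$. Therefore $-1\in W$ sends $g_3$ to $g_3-(b_3+tb_2)$. Since $b_3+tb_2\equiv c_3+c_1c_2\not\equiv0\pmod 2$, the element $-1$ acts nontrivially.

**Step 3: $\psi:\mathcal R\to H$ is an isomorphism modulo every prime $\ell$.** By Step 2 and Dedekind's independence of characters, $\sum\operatorname{sgn}(\sigma)\sigma$ is a nonzero operator on the domain $\mathcal A/\ell$. So $\partial_{\sigma_0}$ is nonzero modulo $\ell$.

This operator is $\mathcal B$-linear and lowers degree by 120, and $\mathcal A$ is generated over $\mathcal B$ in degrees at most 120. So there is $P\in\mathcal A$ of degree 120 for which the integer $\partial_{\sigma_0}P$ is prime to $\ell$. By (F2), $\mathcal R/\ell\to H/\ell$ is nonzero in the top degree. By (F4) it is injective. Both sides have dimension $|W|$, so it is bijective.

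Since $\mathcal R$ and $H$ are free of the same finite rank, Theorem A follows. ∎

## 5. Proof of Theorem B

We change generators so that, degree by degree, the $R_d$ become the $\rho_d$.

### Low degrees

From (2) we read off
$$\begin{aligned}
R_2&=t^2-b_2, & R_6&=5g_6-g_3^2-2b_6-tb_5+t^2b_4+tb_2b_3,\\
R_3&=b_3+tb_2-2g_3, & R_9&=b_3b_6+b_2b_7-tb_8-2g_9,\\
R_4&=3g_4-b_4+tb_3, & R_{10}&=3g_{10}-g_5^2+b_2b_8+b_3b_7,\\
R_5&=b_5-2g_5, & R_{15}&=-b_8(b_3b_4+b_7)-2g_{15}.
\end{aligned}$$
Make the invertible substitution
$$\begin{gathered}
g_3=\gamma_3-t^3,\qquad g_4=\gamma_4-2t\gamma_3+2t^4,\qquad g_5=\gamma_5,\\
g_6=g'+\gamma_3^2-t^2\gamma_4+t^6,\qquad g_9=\gamma_9-tc_8-tb_3\gamma_5,\qquad g_{10}=\gamma_{10}.
\end{gathered}$$
Write $\rho_6=\delta-5\gamma_6$. Each taken modulo its predecessors, $R_2,R_3,R_4,R_5,R_6,R_9,R_{10}$ become
$$-\rho_2,\quad\rho_3,\quad-\rho_4,\quad\rho_5,\quad5g'-2\delta,\quad\rho_9,\quad-\rho_{10}.$$
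Adjoining $g'$ with $5g'=2\delta$ is the same as adjoining $\gamma_6$ with $5\gamma_6=\delta$. The mutually inverse substitutions are $g'=2\gamma_6$ and $\gamma_6=\delta-2g'$. So the quotient of $\mathcal A$ by these seven relations is $\Lambda[g_{15}]$, where
$$\Lambda=S[\gamma_3,\gamma_4,\gamma_5,\gamma_6,\gamma_9,\gamma_{10}]/(\rho_2,\dots,\rho_6,\rho_9,\rho_{10}).$$

Put $u=t_8$ and
$$\tau=\gamma_5-u\gamma_4+u^2\gamma_3+t^4u-t^3u^2-t^2u^3+tu^4,\qquad \omega=2w+5u^4v+2u^{10}.$$
The next lemma gives short forms of Nakagawa's long polynomials. It is proved in §6 by expansion.

**Lemma 4.** *The following identities hold over $\Lambda$.*

(a) *$\rho_8=R_8$, $\ \rho_{12}=R_{12}-g_4R_8$, $\ \rho_{14}=R_{14}-2g_6R_8$, and*
$$\rho_{18}\equiv R_{18}-3g_6\rho_{12}-g_4R_{14}-g_{10}R_8\pmod{R_{15}}.$$

(b) *Substitute $x=x(\zeta)$ and $z=u\zeta$ in (1), and put $\xi=\zeta+\tau$. Then*
$$Z=u\xi+v,\qquad X=\xi^2-u^5\xi-\omega+u^2\rho_8 .$$

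(c) *$u^{15}-2\hat x=\rho_{15}-u\rho_{14}+u^3\rho_{12}+39u^7\rho_8$, and $\hat x-\gamma_{15}\in\Lambda$.*

### High degrees

By (a), $\mathcal A/(R_d:d\le14)=\Lambda'[g_{15}]$, where $\Lambda'=\Lambda/(\rho_8,\rho_{12},\rho_{14})$. This ring is torsion-free by (5). Substituting the solution of Lemma 1 into (2) gives, over this ring,
$$(\xi^2-u^5\xi-\omega)^3+(u\xi+v)^5-Y^2=R_{15}\,y(\zeta)+R_{18}u^2\zeta^2+R_{20}\,x(\zeta)+R_{24}u\zeta+R_{30}.\tag{6}$$
Here $Y$ is a monic cubic in $\xi$, and its constant term $y_0$ lies in $g_{15}+\Lambda'$. The right side has degree at most 3, so the coefficients of $\xi^5$ and $\xi^4$ force
$$Y=\xi^3-u^5\xi^2-(\omega+w)\xi+y_0 .$$
Since $\hat x\in\gamma_{15}+\Lambda'$, we may identify $\Lambda'[g_{15}]$ with $\Lambda'[\gamma_{15}]$ by setting
$$y_0=\hat x+3u^{15}+10u^9v+3u^5w+5u^3v^2 .$$
The coefficient of $\xi^3$ in (6) now reads $u^{15}-2\hat x=R_{15}$. So $R_{15}=\rho_{15}$ by (c). Modulo this relation, $R_{18}=\rho_{18}$ by (a).

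Using $2\hat x=u^{15}$, the other coefficients on the left of (6) are
$$\begin{aligned}
\xi^2:&\quad 3\omega^2-3u^{10}\omega+10u^2v^3-(\omega+w)^2+2u^5y_0=\rho_{20},\\
\xi^1:&\quad 5uv^4-3u^5\omega^2+2(\omega+w)y_0=u(\rho_{24}-u^4\rho_{20}),\\
\xi^0:&\quad v^5-\omega^3-y_0^2=\rho_{30}+v\rho_{24}-\omega\rho_{20}.
\end{aligned}$$
Thus, each time modulo the earlier relations, $R_{20}=\rho_{20}$ and $uR_{24}=u\rho_{24}$.

To cancel $u$, consider a complex point where $u$ and all $R_d$ with $d\le24$ vanish. There $b_8=0$, so $E\in(x,y,z)^2$. The surface $Y^2-X^3-Z^5+R_{30}=0$ is therefore singular, which forces $R_{30}=0$. By Lemma 3 the point is the origin. By (F4) and (5), $u$ is not a zero divisor in $\mathcal A/(R_d:d\le20)$.

Hence $R_{24}=\rho_{24}$ in that ring. Modulo this relation, the constant term of (6) gives $R_{30}=\rho_{30}$. The two presentations define the same ring, and Theorem B follows from Theorem A. ∎

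## 6. Nakagawa's polynomials and the proof of Lemma 4

All formulas here are homogeneous. We omit the powers of $t$, which the degrees determine. Abbreviate
$$(A,C,G,D,N,L,p,k)=(\gamma_3,\gamma_4,\gamma_5,\gamma_6,\gamma_9,\gamma_{10},c_7,c_8),$$
$$B=2A-3,\quad F=3C-4A+3,\quad K=5D+2A^2-C+2,\quad V=2D+A^2-C+1 .$$
In $\Lambda$ we have
$$\begin{gathered}
(b_2,\dots,b_8)=(1,B,F,2G,K-G,p,k),\qquad c_6=K+G,\\
(g_3,g_4,g_5,g_6,g_9,g_{10})=(A-1,\ C-2A+2,\ G,\ V,\ N-k-BG,\ L).
\end{gathered}$$
The relations $\rho_9$ and $\rho_{10}$ become
$$2N=B(K+G)+k+p,\qquad G^2=3L+Bp+k.\tag{7}$$

### Part (a)

With terms collected, the polynomials of [N1] are
$$\begin{aligned}
\rho_8={}&2p-3k-BG+r_8,\\
\rho_{12}={}&3L-2pG+(4C-A-3)p+(A-3C+3)k+B(C-A)G+r_{12},\\
\rho_{14}={}&(6C-6A+3)L+p^2-pG+4kG+r_pp+r_kk-B(C+D)G-2Vr_8,\\
\rho_{18}={}&N^2-N\bigl(B(K+G)+k+p\bigr)-2k^2+(15-9A)pk+(2C+2A-5)p^2\\
&+(4p-9k+BG-13D-6C^2+12AC+2C-11A^2-4)L\\
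&+(2D-3C+2A^2-2A+4)pG+(8C-2A-6)kG\\
&+\bigl((16A-24C+3)D+(21-6A)C^2+(4A^2-41A)C-A^3+23A^2-5A+3\bigr)p\\
&+\bigl((3C+4A-13)D-9C^2+(A^2+14A+2)C+A^3-9A^2-4\bigr)k\\
&+\bigl((6A-C-5)D+2C^2-(A^2+3A)C+3A^3-2A^2+3A-2\bigr)BG\\
&+V(10V^2-3r_{12}),
\end{aligned}$$
where
$$\begin{aligned}
r_8={}&-5D+3C^2+(4-6A)C+2A^2-6A+1,\\
r_{12}={}&15D^2+(10A^2+25A-25C)D-2C^3+(6A+5)C^2\\
&-(16A^2+5A+7)C+2A^4+10A^3+4A^2+4A,\\
r_p={}&6AC-8A^2+6A-5C-8D-4,\qquad r_k=8A-4A^2-3D-6 .
\end{aligned}$$

The coefficients of $xz^2,z^3,xz,z^2$ in (2) are as follows. The braces contain the contribution of $f$.
$$\begin{aligned}
R_8={}&3g_4^2-2g_3G-\{3k-2p+b_6-BF\},\\
R_{12}={}&g_4^3+10V^2-2g_3g_9-\{b_6^2+2G(b_6+p)+2F(k-p)-B(b_6-k+p)\},\\
R_{14}={}&6g_4L-2Gg_9-\{k(3b_6+B^2+B-F)-p^2-BFp\},\\
R_{18}={}&3g_4^2L+10V^3-g_9^2-2g_3g_{15}-\bigl\{p\bigl((2G-B)b_6+Bk-Fp\bigr)\\
&+k\bigl((2F+B-1)b_6+BF(B+1)-2(F+B)G+4G^2-2k+2p\bigr)\bigr\}.
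\end{aligned}$$
Apply (7). In the last line also use $R_{15}=0$, that is, $2g_{15}=-k(BF+p)$, and the consequence $g_9^2=N^2-(k+BG)(BK+p)$ of (7). This gives
$$\begin{aligned}
R_8={}&2p-3k-BG+3g_4^2+BF-K,\\
R_{12}={}&3L-2pG+(6C-5A+1)p+(7A-6C-3)k+(A-2)B(G-K)+g_4^3+10V^2-K^2,\\
R_{14}={}&(6C-6A+3)L+p^2-pG+4kG+B(B+F)p+(F-3K-B^2)k-BKG,\\
R_{18}\equiv{}&-N^2-2k^2+(15-9A)pk+(F+2B)p^2+(3g_4^2+6p-12k)L-2KpG\\
&+(3B+4F-1)kG+BKp+\bigl((1-A)BF+(1-2F)K\bigr)k+B^2KG+10V^3 .
\end{aligned}$$
By (7), the first two terms of $\rho_{18}$ add up to $-N^2$. In each identity of (a), the two sides now have the same coefficient in $\mathbb Z[A,C,D]$ at every monomial in $N,L,p,k,G$. No further relation is needed. For example, the coefficient of $pG$ in the last identity is $-2K+6V+g_4=2D-3C+2A^2-2A+4$.

### Part (b)

Write $[e_0,e_1,\dots]$ for $\sum e_iu^i$. The polynomials of [N1] are $v=V-u\tau$ and $w=L+uN-u^3p+w_0$, where
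$$\begin{aligned}
w_0={}&(-uC-2u^2A+[0,1,3,1])G+[0,0,-5,5]D+2u^2C^2\\
&+([0,0,-6,2]A+[0,0,6,-3,-2,-1,1])C+[0,0,2,2,-2]A^2\\
&+[0,0,-6,-2,4,6,-4,1]A+[0,0,0,4,0,-6,2,1,-1].
\end{aligned}$$
Thus $Z=u\zeta+V=u\xi+v$. Lemma 1 gives
$$X=\zeta^2+(2\tau-u^5)\zeta+L+k'(B+u^2-u^3).$$
So we must show that
$$L+k'(B+u^2-u^3)-\tau^2+u^5\tau+\omega=u^2\rho_8 .$$
Eliminate $3L$ and $2N$ by (7), and put $k=uk'$. The identity becomes
$$\begin{aligned}
2w_0={}&\tau^2-G^2+4u^5\tau-5u^4V-2u^{10}-uB(K+G)\\
&+u^2(r_8-BG)-(B-u+2u^2+2u^3)(k'-p).
\end{aligned}$$
From $k'=c_7-uc_6+u^2c_5-\dots-u^7$ we have
$$k'-p=-5uD+[0,-1,2]G+[0,1,3,-3]C-2uA^2+[0,0,-2,0,2]A+[0,-2,0,2,0,-4,3,-1].\tag{8}$$
Substituting (8) and multiplying out gives the displayed $w_0$.

### Part (c)

The polynomial of [N1] is
$$\hat x=\gamma_{15}+(x_N-uG)N+(3uC+[0,-3,-6,3,15])L+[0,2,3]pG+x_pp+x_GG+x_0,$$
where
$$\begin{aligned}
x_N={}&4D-[1,0,1]C+3A^2-u^3A+[1,0,-1,-1,-1,-1,-1],\\[3pt]
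x_p={}&[3,4,1]D+(3uA+[-2,-4,0,-3,3])C+[1,1,-1]A^2\\
&+[0,-3,1,5,10,-1]A+[2,6,3,-4,-15,6,3,-40,59],\\[3pt]
x_G={}&([-4,4]A+[-9,-6,-18,5,-3])D+([1,-2,1,-1]A+[6,3,2,7,1,-8,3])C\\
&+[-3,2]A^3+[-3,-3,-7,5,-4]A^2+[-1,2,1,-11,6,5,6,39]A\\
&+[-6,-3,-9,5,-5,0,-14,-52,6,-60,117],\\[3pt]
x_0={}&(-20A+[-45,10,-40])D^2-6uC^2D+([9,12,5]A+[39,-13,8,35,-31,-3])CD\\
&+\bigl(-23A^3+[-33,1,-31,13]A^2+[-13,12,5,-56,8,21,2]A\\
&\qquad+[-48,3,-41,18,16,-13,-67,125,-15,-291]\bigr)D\\
&+[0,3,0,1]C^3+\bigl(-3uA^2+[-1,-6,-1,-3]A+[-6,1,0,-7,5,3,3,-63]\bigr)C^2\\
&+\bigl([5,6,2]A^3+[15,-2,3,14,-16,3]A^2+[3,0,1,11,14,-20,-4,118,3]A\\
&\qquad+[18,-3,5,11,-28,8,20,-64,-15,54,178,-177]\bigr)C\\
&-6A^5+[-6,-2,-6,5]A^4+[-8,6,2,-22,6,8,-2]A^3\\
&+[-18,-3,-16,10,-4,-8,-16,-23,-10,-115]A^2\\
&+[-2,6,2,-20,11,22,-8,83,15,5,-116,1,117]A\\
&+[-12,-1,-10,6,7,-13,-31,9,-1,-118,-18,131,-6,-233,175,-58].
\end{aligned}$$
In particular $\hat x-\gamma_{15}\in\Lambda$. By (7),
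$$\rho_{15}=k(p-4K-4G-A^2)-5V(p-3K-3G)-2\gamma_{15}.$$
By (8), the relation $k=uk'$ says that $\chi=k-up+(u^2-2u^3)G+\chi_0$ vanishes in $\Lambda$, where
$$\chi_0=5u^2D+[0,0,-1,-3,3]C+2u^2A^2+[0,0,0,2,0,-2]A+[0,0,2,0,-2,0,4,-3,1].$$
Put $\varphi=[0,0,-4,3,10]$ and
$$\nu=[-16,3]D+[3,0,-1,-3]C+[-6,4]A^2-10uA+[-7,9,3,-1,-11,-1,-1,-117].$$
It suffices to show, using only (7), that
$$2\hat x-u^{15}+\rho_{15}-u\rho_{14}+u^3\rho_{12}+39u^7\rho_8=\bigl(p-(4+5u)G+\nu\bigr)\chi .$$

Eliminate $2N$, and then $G^2$. On both sides, the coefficients of $pk,\ p^2,\ pG,\ kG,\ L$ are
$$1,\qquad -u,\qquad [0,4,6,-2],\qquad -4-5u,\qquad 3\varphi .$$
The remaining monomials are $k,p,G,1$. Their coefficients on the two sides are
$$\begin{aligned}
k:&\quad x_N-4K-A^2-uB-ur_k+u^3(A-3C+3)-117u^7=\nu+\varphi,\\
p:&\quad 2x_p+x_N-5V-uB^2-ur_p+u^3(4C-A-3)+78u^7=\chi_0-u\nu+B\varphi,\\
G:&\quad 2x_G+15V+B\bigl(x_N+u(C+D-K)+u^3(C-A)-39u^7\bigr)=(u^2-2u^3)\nu-(4+5u)\chi_0,\\
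1:&\quad 2x_0-u^{15}+K(15V+Bx_N)+(2uV+39u^7)r_8+u^3r_{12}=\nu\chi_0 .
\end{aligned}$$
Each is an identity in $\mathbb Z[u,A,C,D]$, obtained by multiplying out the polynomials displayed above. In the last one,
$$\begin{aligned}
15V+Bx_N={}&(8A+18)D+([-12,0,3]-[2,0,2]A)C+6A^3+[6,0,0,-2]A^2\\
&+[2,0,-2,1,-2,-2,-2]A+[12,0,3,3,3,3,3].
\end{aligned}$$
This proves Lemma 4. ∎
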